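\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{de}{Definition}[section]
\newtheorem{re}[de]{Remark}
\newtheorem{pr}[de]{Proposition}
\newtheorem{tr}[de]{Theorem}
\newtheorem{lm}[de]{Lemma}
\newtheorem{nt}[de]{Notation}
\newcommand{\hb}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ET}{\mathrm{ET}}
\newcommand{\es}{\mathrm{S}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}}
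\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\title{Stable Dimension and the Nilpotency Class\\ of Unstable $\mathrm{K}_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}{\it 2020 Mathematics Subject Classification:
19B10, 19B14, 13C10, 14F42}\end{center}
\begin{center}{\it Key words: transvection groups, stable range,
nilpotency class, motivic homotopy}\end{center}

\begin{abstract}
Let $R$ be a commutative ring of stable dimension $d$, that is, of Bass stable
rank $d+1$. Let $Q$ be a projective module of constant rank at least $3$ with a
free summand, or a symplectic module of constant rank at least $4$ with a
hyperbolic summand. We prove that the special automorphism group of $Q$ modulo
elementary transvections is nilpotent of class at most $d$. Nothing is assumed
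about the spectrum of $R$. For $\QQ$-algebras and fixed $n\ge3$ we then show
that $\SL_n(R)/\E_n(R)$ has class at most $d/2+O(\log d)$. This asymptotically
halves Bak's bound, already for smooth affine algebras. Real affine algebras
show that the coefficient $1/2$ is optimal.
\end{abstract}

\section{Introduction}

By Whitehead's lemma the stable group $\GL(R)/\E(R)$ is abelian. For a
commutative ring $R$ and fixed $n\ge3$, A.~Suslin proved in 1977 that $\E_n(R)$
is normal in $\GL_n(R)$, and W.~van der Kallen \cite{vdK} later found that
$\SL_n(R)/\E_n(R)$ need not be abelian. A.~Bak \cite{Bak} bounded the failure of
commutativity.\medskip

{\bf Bak's Nilpotency Theorem:} {\it If $R$ has finite Bass--Serre dimension
$\delta$ and $n\ge3$, then $\SL_n(R)/\E_n(R)$ is nilpotent of class at most
$\max(1,\delta+3-n)$.}\medskip

Nilpotency was extended to quadratic groups by Hazrat \cite{Haz}, to Chevalley
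groups by Hazrat and Vavilov \cite{HV}, and to relative groups in \cite{BHV}
and \cite{St}. Bak, Basu and Rao \cite{BBR} obtained it for projective modules
from their Local-Global Principle for transvection groups. Recently Voronetsky
\cite{Vo} treated locally isotropic reductive groups. These theorems bound the
length of a central series by a dimension of the spectrum, and gain one step of
the series for each unit of dimension.

Two questions remain. The first is whether Bass' stable range condition
suffices. The abstract of \cite{BBR} states nilpotency for finite stable
dimension, but Theorem~4.1 there assumes a noetherian ring of finite Krull
dimension, and the acknowledgement records van der Kallen's observation that
the argument does not apply to the stable dimension. The second question is how
fast the class really grows with the dimension. We answer the first for linear
and symplectic modules, and the second for $\SL_n$ in characteristic zero.

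Let $Q$ be a projective module of constant rank $t\ge3$ with a free summand of
rank one, or a symplectic module of constant rank $t\ge4$ with a hyperbolic
plane as a summand. Write
\begin{align*}
\es(Q)&=\SL(Q)\text{ or }\Sp(Q)\text{, respectively},\\
\ET(Q)&=\text{its elementary transvection subgroup},\\
\sdim R&=(\text{the stable rank of }R)-1.
\end{align*}

{\bf Theorem 1.} {\it Let $R$ be any commutative ring with $\sdim R\le d$. Then
$\es(Q)/\ET(Q)$ is nilpotent of class at most $d$. For $\SL_n(R)/\E_n(R)$ the
class is at most $\max(1,d+3-n)$.}\medskip

{\bf Theorem 2.} {\it For each $n\ge3$ there is a constant $C_n$ with the
following property. If $R$ is a commutative $\QQ$-algebra with $\sdim R\le d$,
where $d\ge2$, then $\SL_n(R)/\E_n(R)$ has class at most
$\frac d2+C_n\log d$.}\medskip

{\bf Theorem 3.} {\it For $n\ge3$ and $d\ge n-2$ there is a smooth affine
$\RR$-algebra $R$ of dimension at most $d$ such that $\SL_n(R)/\E_n(R)$ has
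class at least $\frac12(d+3-n)$.}\medskip

Thus, for fixed $n$, the largest class that occurs for $\QQ$-algebras of stable
dimension at most $d$ is $\frac d2+O(\log d)$. The same holds with the
Bass--Serre dimension, and with the Krull dimension of noetherian algebras. We
do not know whether the logarithm can be removed. We do not prove Theorem~2 for
other rings or modules, and we do not treat orthogonal modules.

Theorem 1 follows Bak's induction. The new point is a substitute for the fact
that dimension drops on a hypersurface. It is obtained by moving the
hypersurface infinitely often. For Theorem~2 we study the universal commutator
on $\SL_n^k$ by motivic homotopy theory. Asok, Hoyois and Wendt
\cite[\S4.4]{AHW} used that theory, following G.~W.~Whitehead, to obtain the
bound $d$ for smooth algebras. Our factor of two comes from a theorem of Andrews
and Miller \cite{AM}, which we transfer to matrices by the Freudenthal theorem
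of Asok, Bachmann and Hopkins \cite{ABH}.

\section{Preliminaries}

{\bf Blanket Assumption:} Rings and algebras are commutative with identity. We
put $[g,h]=ghg^{-1}h^{-1}$. A group of class $0$ is trivial.

\begin{de}\rm
We write $\sdim R\le d$ if for each unimodular row $(a_0,\dots,a_d,b)$ over $R$
there are $y_i\in R$ such that $(a_0+y_0b,\dots,a_d+y_db)$ is unimodular. The
least such $d\ge0$ is the {\bf stable dimension}.
\end{de}

The condition implies the same one for longer rows \cite{Va2}. The stable
dimension is at most the Bass--Serre dimension, hence at most the Krull
dimension if $R$ is noetherian \cite{Bass}. It may be finite when the
Bass--Serre dimension is not. For example, for the ring of real continuous
functions on a compact space it equals the covering dimension \cite{Va2}.

\begin{de}\rm
An ideal $I$ of a ring $A$ has {\bf stable rank one} if for all comaximal
$a\in1+I$ and $b\in A$ some element $a+yb$ is a unit.
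\end{de}

Examples are the ideals in the Jacobson radical, and $A$ itself when
$\sdim A=0$. The property passes to smaller ideals. It also passes to the image
of $I$ in $A/J$: if $ua+vb+j=1$ with $j\in J$, apply it to the pair $(a,vb+j)$.

\begin{nt}\label{note}\rm
In the {\bf linear case} $Q=P\oplus R$ is finitely generated projective of
constant rank $t\ge3$. In the {\bf symplectic case} $Q=P\perp\mathbb H(R)$ has
constant rank $t\ge4$ and a non-singular alternating form. The decomposition
determines two opposite parabolic subgroups of $\es(Q)$, and $\ET(Q)$ is
generated by their unipotent radicals. Under the hypotheses of \cite{BBR} this
is the group considered there.

For an $R$-algebra $A$ put $\es(A)=\es(Q\otimes A)$ and $\E(A)=\ET(Q\otimes A)$.
Let $\es(A,I)$ be the kernel of $\es(A)\to\es(A/I)$. An element is
{\bf elementary over} $A$ if its image lies in $\E(A)$, and {\bf elementary
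modulo} $I$ if it is elementary over $A/I$. A {\bf standard basis} is a basis,
required to be hyperbolic in the symplectic case. Such bases exist Zariski
locally, and each one determines root elements $x_\alpha(y)$.
\end{nt}

Both $\es$ and $\E$ commute with filtered colimits, and $\E(A)\to\E(A/I)$ is
onto. If $A$ is reduced and $s\in A$, then $sA$ embeds in $A_s$, and so
\begin{equation}\label{inj}
\es(A,sA)\to\es(A_s)\quad\text{is injective.}
\end{equation}
We use the main results of \cite{BBR} on transvections in the following form,
due to Petrov and Stavrova \cite[Theorem 1, Lemmas 15 and 17]{PS}. This form
includes symplectic rank $4$ and does not require $2$ to be invertible.

\begin{tr}\label{known}
Let $A$ be an $R$-algebra.
\begin{enumerate}
\item[\rm(a)] $\E(A)$ is normal in the automorphism group of $Q\otimes A$. It is
generated by the root elements of any standard basis, if one exists.
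\item[\rm(b)] {\bf (Local-Global Principle)} If $\sigma\in\es(A[X])$,
$\sigma(0)=1$, and $\sigma$ is elementary over $A_\m[X]$ for all maximal ideals
$\m$ of $A$, then $\sigma\in\E(A[X])$.
\item[\rm(c)] {\bf (Dilation Principle)} If $\sigma\in\E(A_s[X])$ and
$\sigma(0)=1$, then for all large $l$ the element $\sigma(s^lX)$ is the image of
an element of $\E(A[X])\cap\es(A[X],sXA[X])$.
\end{enumerate}
\end{tr}

The next two lemmas are standard.

\begin{lm}\label{gauss}
Suppose $Q\otimes A$ has a standard basis. Let $I\subset s^2A$ be an ideal of
stable rank one. Then each $g\in\es(A,I)$ is a product of elements $x_\alpha(y)$
with $y\in sA$.
\end{lm}
\pf Let $(a,b_2,\dots,b_t)$ be the first column of $g$. Since $1-a\in I$, some
$b\in\sum Ib_i$ is comaximal with $a$. Choose a unit $a+yb$. In both cases the
unipotent radical of the stabilizer of the first coordinate line contains an
element with any prescribed first row $(1,*,\dots,*)$. So root elements with
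parameters in $I$ turn $a$ into $a+yb$, and further ones clear the first row and
column. Repeating this, we reach a diagonal matrix congruent to $1$ modulo $I$.
It is a product of coroot values at units $u=1+yz$ with $y,z\in sA$. Now use
$$\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}=
\begin{pmatrix}1&0\\-z/u&1\end{pmatrix}\begin{pmatrix}1&y\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\z&1\end{pmatrix}\begin{pmatrix}1&-y/u\\0&1\end{pmatrix}.
\eqno\Box$$

\begin{lm}\label{nil}
If $g\in\es(A)$ is elementary modulo a nil ideal $I$, then $g\in\E(A)$.
\end{lm}
\pf We may assume that $g\in\es(A,I)$, that $I$ is finitely generated, and, by
induction, that $I^2=0$. Then $1+X(g-1)$ lies in $\es(A[X])$. It is elementary
over each $A_\m[X]$ by Lemma \ref{gauss} with $s=1$. Apply Theorem
\ref{known}(b) and put $X=1$. \hb

\section{Dimension Reduction Principle for the Transvection Groups}

Over a noetherian ring, an element $g$ is elementary off a hypersurface of
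smaller dimension. In this section we prove a replacement for this fact that
needs only the stable range condition.

\begin{pr}\label{red}{\bf (Dimension Reduction Principle)}
Let $R$ be countable, let $\sdim R\le d$ with $d\ge1$, and let $g\in\es(R)$.
There is a multiplicative set $T\subset R$ such that $\sdim T^{-1}R\le d-1$ and
each $h\in T$ is comaximal with some $f$ for which $g$ is elementary over $R_f$.
\end{pr}

The proof needs two lemmas.

\begin{lm}\label{srone}
If $g\in\es(A)$ is elementary modulo an ideal $I$ of stable rank one, then
$g\in\E(A)$.
\end{lm}
\pf Suppose not. By Zorn's lemma there is an ideal maximal among those modulo
which $g$ is not elementary. Divide by it. Now $g\notin\E(A)$, but $g$ is
elementary modulo every non-zero ideal. So $I\ne0$, and $A$ is reduced by Lemma
\ref{nil}. Choose $0\ne s\in I$ such that $Q\otimes A_s$ has a standard basis.

By Theorem \ref{known}(c) there is $l\ge1$ such that all $x_\alpha(s^ly)$, for
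$y\in A$, come from $\E(A)\cap\es(A,sA)$. If $N$ is large, the matrix of any
element of $\es(A,s^NA)$ comes from a matrix over $A$ congruent to $1$ modulo
$s^{2l}$. That matrix lies in $\SL_t(A)$ or $\Sp_t(A)$, because $sA$ embeds in
$A_s$. By Lemma \ref{gauss} it is a product of elements $x_\alpha(s^ly)$. Hence
(\ref{inj}) gives $\es(A,s^NA)\subset\E(A)$. But $s^N\ne0$, so
$g\in\E(A)\,\es(A,s^NA)=\E(A)$, a contradiction. \hb

\begin{lm}\label{step}
Let $R$ be countable with $\sdim R\le d$. Let $g\in\es(R)$ be elementary modulo
$h$. Suppose that $c\in R^d$ and $e\in R$ satisfy $h\in\sqrt{(c,e)}$. Then there
are $f\in1+hR$ and $x\in R^d$ such that $g$ is elementary over $R_f$ and the row
$(f,c+xe)$ is unimodular.
\end{lm}
\pf Call $f\in1+hR$ {\it good} if $(f,c+xe)$ is unimodular for some $x$. List
the pairs $(a,b)\in(1+hR)\times R$ in a sequence, each infinitely often. We
construct good elements $1=f_0\mid f_1\mid\cdots$.

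Let $f=f_i$, with corresponding $x$, and let $(a,b)$ be the $i$-th pair. If
$f\notin\sqrt{(a,b)}$, put $f_{i+1}=f$. Otherwise put $\beta=befh$. A maximal
ideal containing $a$ and the entries of $c+xe$ contains neither $f$ nor $h$, and
therefore neither $b$ nor $e$. So $(a,c+xe,\beta)$ is a unimodular row of length
$d+2$. Choose $y_0\in R$ and $y\in R^d$ such that
$$(a+y_0\beta,\ c+xe+y\beta)$$
is unimodular. As $f$ divides $\beta$, the row $(f,c+xe+y\beta)$ is unimodular
too. As $e$ and $h$ divide $\beta$, the element $f_{i+1}=f\cdot(a+y_0\beta)$ is
good.

Let $B=\varinjlim R_{f_i}$. Up to units, any comaximal pair in
$(1+hB)\times B$ is a listed pair $(a,b)$, and $f_i\in\sqrt{(a,b)}$ for large
$i$. The construction then makes some $a+y_0\beta$ a unit of $B$. Thus $hB$ has
stable rank one. By Lemma \ref{srone}, $g$ is elementary over $B$, and hence
over some $R_{f_i}$. \hb

\noindent{\bf Proof of Proposition \ref{red}.} Call $h$ {\it admissible} if it
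is comaximal with some $f$ such that $g$ is elementary over $R_f$. In that case
$g$ is elementary modulo $h$. The element $h_0=1$ is admissible, with $f=0$.
List the rows $(c,e)\in R^d\times R$, each infinitely often.

Let $h_i$ be admissible and let $(c,e)$ be the $i$-th row. If
$h_i\notin\sqrt{(c,e)}$, put $h_{i+1}=h_i$. Otherwise take $f$ and $x$ from
Lemma \ref{step} with $h=h_i$. Choose $h'\equiv1\pmod f$ in the ideal
$(c+xe)$, and put $h_{i+1}=h_ih'$. This element is comaximal with $f$, so it is
admissible.

Let $T$ be generated by the $h_i$. Each element of $T$ divides a power of some
$h_i$ and is therefore admissible. A unimodular row of length $d+1$ over
$T^{-1}R$ is, up to a unit, a listed row $(c,e)$ with $h_i\in\sqrt{(c,e)}$ for
large $i$. By construction some $c+xe$ is then unimodular over $T^{-1}R$. \hb

\section{Finite stable dimension makes $\es(Q)/\ET(Q)$ nilpotent}

Bak's method rests on one commutator estimate. An element that is elementary
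over $R_f$ commutes, modulo elementary elements, with a deep enough congruence
subgroup at $f$; see \cite{Bak} and \cite[\S4]{BBR}. We put this estimate in a
symmetric form and combine it with Proposition \ref{red}. The result is the full
version of Theorem 1.

\begin{tr}\label{nilpo}
Let $Q$ be as in \ref{note} and let $\sdim R\le d$. Then $\es(Q)/\ET(Q)$ is
nilpotent of class at most $d$. If $Q$ has a standard basis, the class is also at
most $\max(1,d+3-t)$ in the linear case and $\max(1,d+2-t/2)$ in the symplectic
case.
\end{tr}

In particular, the full automorphism group of $Q$ modulo $\ET(Q)$ is
nilpotent-by-abelian.

\begin{lm}\label{two}
Let $f,h\in R$ be comaximal. If $g\in\es(R)$ is elementary over $R_f$ and
$c\in\es(R)$ is elementary over $R_h$, then $[g,c]\in\E(R)$.
\end{lm}
\pf By Lemma \ref{nil} we may assume $R$ reduced. Choose
$\gamma(X)\in\E(R_f[X])$ with $\gamma(0)=1$ and $\gamma(1)=g$. Choose finitely
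many $s_i$ generating the unit ideal, with a standard basis over each $R_{s_i}$.
By Theorem \ref{known}(c) there is $l\ge1$ such that, for all $i$ and $\alpha$,
$$\gamma(X)\,x_\alpha(f^lY)\,\gamma(X)^{-1}$$
lifts to an element of $\E(R_{s_i}[X,Y])$ congruent to $1$ modulo $f$. Take
$N\ge2l$ so large that $\gamma\,(f^N\End Q)\,\gamma^{-1}$ lies in the image of
$f\End(Q[X])$.

Since $h$ is a unit modulo $f^N$, the element $c$ is elementary modulo $f^N$.
Changing $c$ by an element of $\E(R)$, we may assume $c\in\es(R,f^NR)$. Then
$\gamma c\gamma^{-1}$ comes from a unique $\tau\in\es(R[X],fR[X])$. Put
$\sigma=\tau c^{-1}$. By (\ref{inj}), $\sigma(0)=1$ and $\sigma(1)=[g,c]$.

Let $\m$ be a maximal ideal. If $f\notin\m$, then $\sigma=[\gamma,c]$ is
elementary over $R_\m[X]$ by normality. If $f\in\m$, choose $s_i\notin\m$. By
Lemma \ref{gauss}, over $R_\m$ the element $c$ is a product of elements
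$x_\alpha(f^ly)$. By (\ref{inj}), over $R_\m[X]$ the element $\tau$ is the
product of the corresponding lifts evaluated at $Y=y$. So $\sigma$ is again
elementary over $R_\m[X]$. Apply Theorem \ref{known}(b). \hb

\noindent{\bf Proof of Theorem \ref{nilpo}.} For $d=0$ apply Lemma \ref{srone}
with $I=R$. Let $d\ge1$, and suppose that the class is at most $k$ for all rings
of stable dimension at most $d-1$. Let $c$ be a commutator with $k+1$ entries
from $\es(R)$, and let $g\in\es(R)$. We claim that $[g,c]\in\E(R)$.

The module and these finitely many elements are defined over a countable
subring. Enlarge it countably many times by adjoining witnesses to the stable
range condition. We may thus assume $R$ countable. Take $T$ from Proposition
\ref{red}. By hypothesis $c$ is elementary over $T^{-1}R$, hence over $R_h$ for
some $h\in T$. Lemma \ref{two} proves the claim. So the class increases by at
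most one when $d$ does, and the first bound follows.

When $Q$ has a standard basis, the induction can start later. In the linear case
with $d\le t-2$, the group embeds in $\mathrm K_1(R)$ by \cite{Va1}, so it is
abelian. In the symplectic case, the elementary symplectic group of size $2m$ is
transitive on unimodular columns when $2m\ge d+2$; this follows from the linear
statement and \cite[Lemma 5.5]{SV}. So every coset has a representative of size
$2m\le d+1$. If $d\le t/2-1$, two such representatives can be conjugated by
elementary matrices into disjoint blocks, and the group is abelian. \hb

\section{In characteristic zero the class is at most $d/2+O(\log d)$}

G.~W.~Whitehead bounded the class of a group of homotopy classes of maps by
observing that each commutation makes a map trivial on one more skeleton. We
show that for $\SL_n$ a block of $m$ commutations gains almost $2m$ skeleta.
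The role of skeleta is played by unions of Bruhat cells.

\begin{tr}\label{half}
For each $n\ge3$ there is an integer $c$ such that, for $d\ge2$ and every
$\QQ$-algebra $R$ with $\sdim R\le d$, the class of $\SL_n(R)/\E_n(R)$ is at most
$$\frac d2+1+\frac c2\,\lceil\log_2(d-1)\rceil .$$
\end{tr}

\begin{nt}\rm
In this section $G=\SL_n$ over $\QQ$, pointed at $1$. We work in the pointed and
stable motivic homotopy categories over $\QQ$, and $[\ ,\ ]$ applied to spaces
or spectra denotes morphisms there. A quotient of spaces is a cofibre. Put
$S^{a+b\alpha}=S^a\wedge\Gm^{\wedge b}$ and $\TT=S^{1+\alpha}$. Let
$\pi_{a+b\alpha}$ be the corresponding homotopy sheaf. A space or spectrum is
{\bf $j$-connective} if these sheaves vanish for $a<j$. It is {\bf built from}
given objects if it has a finite filtration with those cofibres. The sphere
spectrum is $\one$, and $\eta:\Gm\to\one$ is the Hopf map.
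\end{nt}

We use the following known results.
\begin{itemize}
\item[(M1)] (Morel \cite[Chapters 6 and 7]{Mo}.) Connectivity adds under smash
products. For a connected space, taking $\Gm$-loops preserves connectivity, and
$\pi_{a+b\alpha}$ is the $b$-fold contraction of $\pi_a$. The group $G$ is
$1$-connective, $G\simeq\Omega BG$, and $\pi_1G=\mathbf K^M_2$.
\item[(M2)] (\cite[\S4.3]{AHW}, with Vorst's theorem \cite{Vorst}.) For a smooth
$\QQ$-algebra $A$ one has $[(\Spec A)_+,G]=\SL_n(A)/\E_n(A)$.
\item[(M3)] (\cite[Theorem 1]{ABH}.) Let $O(a,b)$ be the smallest class of
pointed spaces that contains $S^{a+b\alpha}\wedge Y_+$ for all smooth $Y$ and is
closed under colimits and cofibre extensions. If $Z\in O(a,b)$ and $a,b\ge2$,
then the fibre of $Z\to\Omega_\TT\Sigma_\TT Z$ lies in
$O(\min(2a-1,a+b-1),2b)$.
\end{itemize}
Spaces in $O(a,b)$ are $a$-connective. Apply (M3) to
$\Sigma_\TT^i\Sigma V$ for all $i\ge0$, take $i$-fold $\TT$-loops and compose.
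This gives:
\begin{equation}\label{freud}
V\in O(j,j),\ j\ge2\ \Longrightarrow\
\Sigma V\to\Omega^\infty\Sigma^\infty\Sigma V\text{ has $2j$-connective fibre.}
\end{equation}

We begin with the stable part of the argument. The next lemma uses the method of
Ormsby, R\"ondigs and {\O}stv{\ae}r \cite{ORO}, with a sharper classical estimate
at the prime $3$. For the $2$-complete situation over $\CC$ see \cite{GI}.

\begin{lm}\label{van}
$\pi_{a+b\alpha}(\one/\eta)=0$ whenever $2b>3a+10$.
\end{lm}
\pf Let $\Ext^{s,u}$ and $D^{s,u}$ be the Adams--Novikov $E_2$-terms of the
topological sphere and of $C\eta=S^0\cup_\eta e^2$, with $u$ the internal degree.
There is an exact sequence
$$\Ext^{s-1,u-2}\xrightarrow{\alpha_1}\Ext^{s,u}\to D^{s,u}\to
\Ext^{s,u-2}\xrightarrow{\alpha_1}\Ext^{s+1,u}.$$
At the prime $2$, the map $\Ext^{s,u}\to\alpha_1^{-1}\Ext^{s,u}$ is bijective for
$u<6s-10$, by \cite[Proposition 5.1]{AM}.

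At an odd prime $p$, the group $\Ext^{s,u}$ vanishes for $u<6s-2$. Indeed, the
algebraic Novikov and May spectral sequences \cite[\S\S3.2, 4.4]{Rav} bound it by
an algebra with the following generators: classes with $s=0$ and $u\ge0$;
exterior classes $h_{ij}$ in bidegree $(1,2p^j(p^i-1))$; and polynomial classes
$b_{ij}$ in bidegree $(2,2p^{j+1}(p^i-1))$. Here $i\ge1$ and $j\ge0$. All satisfy
$u\ge6s$, except the exterior class $h_{10}$ for $p=3$, which has bidegree
$(1,4)$. Combining the primes, we find
\begin{equation}\label{line}
D^{s,2q}\ne0\ \Longrightarrow\ 3s\le q+7 .
\end{equation}

It suffices to prove the lemma on sections over finitely generated fields
$F/\QQ$, so we work over such a field. The slices of $\one/\eta$ are
\begin{equation}\label{slices}
s_q(\one/\eta)\simeq\bigoplus_s\Sigma^{(q-s)+q\alpha}H(D^{s,2q}),
\end{equation}
where $H$ is the motivic Eilenberg--Mac Lane functor. This is proved as for the
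sphere (\cite[\S8]{Le}, \cite[Theorem 2.12]{RSO}). Namely, the fibre of
$\one\to\mathrm{MGL}$ is $1$-effective, so $s_q(\one/\eta)$ is the totalization
of $s_q(\one/\eta\wedge\mathrm{MGL}^{\wedge(\bullet+1)})$. Since $\eta$ acts as
zero on $\mathrm{MGL}$, each spectrum inside $s_q$ is a sum of spectra
$\TT^i\wedge\mathrm{MGL}$. By \cite{Ho}, the cosimplicial $q$-th slice is
therefore $\TT^q\wedge H\pi_{2q}(C\eta\wedge\mathrm{MU}^{\wedge(\bullet+1)})$.
These free abelian groups form the cobar complex computing $D^{*,2q}$, which
gives (\ref{slices}).

Motivic cohomology $H^{i,j}(F;-)$ vanishes for $j<0$ and for $i>j$. So a summand
in (\ref{slices}) contributes to $\pi_{a+b\alpha}$ only if $q\ge b$ and
$a\ge q-s$. By (\ref{line}) this forces $3a\ge2q-7\ge2b-7$. If $2b>3a+10$, all
slices thus have trivial $\pi_{a+b\alpha}$ and $\pi_{(a+1)+b\alpha}$. Finally,
$\one/\eta$ is an effective, $\eta$-complete, finite cell spectrum, so it is the
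limit of its slice tower \cite[Theorem 3.50]{RSO}. The Milnor exact sequence
finishes the proof. \hb

\begin{lm}\label{cells}
The spectrum $M=\Sigma^\infty G$ is built from spheres $S^{a+b\alpha}$ with
$b>a\ge1$, and $M[\eta^{-1}]$ is $2$-connective.
\end{lm}
\pf We recall the familiar cell structure. Let $O\subset\SL_n$ be the open set
where $(g_{1n},\dots,g_{n-1,n})\ne0$. Let $D$ be the open set $g_{nn}\ne0$, and
let $H\subset D$ be given by $g_{nn}=1$. Then $\SL_n=O\cup D$. Block elimination
gives
$$D\cong\Af^{n-1}\times\Gm\times\SL_{n-1}\times\Af^{n-1},$$
where $O\cap D$ is the set on which the first component is non-zero and $H$ is
the fibre over $1\in\Gm$. In particular $H\simeq\SL_{n-1}$.

Over any open subset of $\Af^{n-1}\setminus0$ on which some $g_{in}$ is
invertible, adding multiples of row $i$ to row $n$ identifies $O$ with
$(O\cap H)\times\Af^1$. By Mayer--Vietoris, $O\cap H\to O$ is an equivalence.
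Hence the cofibre of $\SL_{n-1}\to\SL_n$ is the cofibre of
$H/(O\cap H)\to D/(O\cap D)$, namely
$$\TT^{n-1}\wedge\Gm\wedge(\SL_{n-1})_+ .$$
The first assertion follows by induction. We also see that the cofibre of
$\iota:S^{1+2\alpha}\simeq\SL_2\to G$ is $2$-connective.

The Hopf map exists unstably as $S^{1+3\alpha}\to S^{1+2\alpha}$. By (M1), its
composite with $\iota$ lies in $(\mathbf K_2^M)_{-3}(\QQ)=0$. So $\iota$ becomes
zero when $\eta$ is inverted. Thus $M[\eta^{-1}]$ is a summand of the
$\eta$-inverted cofibre of $\iota$, which is $2$-connective. \hb

\begin{lm}\label{stable}
There is an integer $c=c(n)\ge1$ such that, for $0\le r\le2m-c$, every map
$M^{\wedge m}\to\Sigma^\infty G_+$ factors through an $(r+1)$-connective
spectrum.
\end{lm}
\pf The spectrum $E=\Sigma^\infty G_+$ is built from finitely many spheres. By
Lemma \ref{van} there is $c_0\ge0$ such that
$\eta:\pi_{a+b\alpha}E\to\pi_{a+(b+1)\alpha}E$ is bijective for $2b>3a+c_0$. Put
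$c=c_0+3$. Let $A$ be the Postnikov layer of $E$ in degree $a$, for the homotopy
$t$-structure, where $0\le a\le r$. It suffices to show $[M^{\wedge m},A]=0$.

Let $F$ be the fibre of $A\to A[\eta^{-1}]$. Then $\pi_{i+b\alpha}F=0$ unless
$i\in\{a-1,a\}$ and $2b\le3a+c_0$. By Lemma \ref{cells}, $M^{\wedge m}$ is built
from spheres $S^{i+b\alpha}$ with $b\ge i+m$. If $i\ge a-1$, then
$2b\ge2a-2+2m>3a+c_0$. Hence $[M^{\wedge m},F]=0$. Also
$$[M^{\wedge m},A[\eta^{-1}]]=[M[\eta^{-1}]^{\wedge m},A[\eta^{-1}]]=0,$$
since the source on the right is $2m$-connective and the target is concentrated
in degree $a<2m$. \hb

\begin{nt}\label{bruhat}\rm
Fix $k$ and let $\XX=G^k$. Let $B^+$ and $B^-$ be its upper and lower triangular
subgroups, with unipotent radicals $N^+$ and $N^-$. For $w$ in the Weyl group put
$$C_w=B^-wB^+,\qquad V_w=wB^-B^+,\qquad N_w=N^+\cap wN^-w^{-1}.$$
We recall the standard properties of the Bruhat decomposition. The cell $C_w$
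has codimension $\ell(w)$ and is the product of an affine space and a split
torus. The open set $V_w$ is defined by $\Delta_w\ne0$, where $\Delta_w(x)$ is
the product of the leading principal minors of the components of $w^{-1}x$. The
function $\Delta_w$ is invariant under left multiplication by $N_w$. The group
$N_w$ consists of all $1+\nu$ with $\nu$ supported in $\ell(w)$ prescribed
positions. Multiplication $N_w\times C_w\to V_w$ is an isomorphism, and
$V_w\setminus C_w$ meets only cells of smaller length.

Let $U_j$ be the open union of the cells with $\ell(w)\le j$. Let $\Gamma$ be the
group of morphisms of schemes $\XX\to G$, and put
$$F^j=\ker\big(\Gamma\to[(U_{j-1})_+,G]\big).$$
\end{nt}

\begin{lm}\label{skel}
The space $\XX/U_{j-1}$ lies in $O(j,j)$. If $Z$ is a $(j+1)$-connective space,
then $[(U_j)_+,Z]$ is trivial.
\end{lm}
\pf Add the cells one at a time, in order of increasing length. By Zariski
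excision, the cofibre at $w$ is
$V_w/(V_w\setminus C_w)\simeq\TT^{\ell(w)}\wedge(C_w)_+$. This proves the first
assertion. It also shows that $(U_j)_+$ is built from spheres $S^{a+b\alpha}$
with $a\le j$, so the second follows from (M1). \hb

\begin{pr}\label{gain}
Let $j\ge2$ and $0\le r\le\min(j-2,\,2m-c)$. If $x\in F^j$ and
$g_1,\dots,g_m\in\Gamma$, then
$$[g_m,[\dots,[g_1,x]\dots]]\in F^{j+r+1}.$$
\end{pr}
\pf Let $W=\XX/U_{j-1}$, with projection $p:\XX_+\to W$. Write $x=\bar xp$ for a
map $\bar x:W\to G$. Put $V=G_+\wedge W$, which lies in $O(j,j)$. Let
$\psi:V\to G$ be $1\wedge\bar x$ followed by conjugation $G_+\wedge G\to G$. For
$\gamma\in\Gamma$ put
$$\varphi_\gamma=(\gamma_+\wedge p)\circ\mathrm{diag}:\ \XX_+\to V .$$
The adjoint $\Sigma V\to BG$ of $\psi$ induces a group homomorphism
$$\Psi:[\Sigma\XX_+,\Sigma V]\to[\XX_+,G],\qquad
\Psi(\Sigma\varphi_\gamma)=\gamma x\gamma^{-1},$$
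which is compatible with restriction to open subsets of $\XX$.

Let $\Gamma$ act on the free group with basis $(y_\gamma)_{\gamma\in\Gamma}$ by
$g\cdot y_\gamma=y_{g\gamma}$. Define $z_0=y_1$ and
$z_i=(g_i\cdot z_{i-1})z_{i-1}^{-1}$. Let $z\in[\Sigma\XX_+,\Sigma V]$ be the
image of $z_m$ under $y_\gamma\mapsto\Sigma\varphi_\gamma$. Then $\Psi(z)$ is the
commutator in the statement. It suffices to show that $z$ vanishes on
$U=U_{j+r}$.

The abelianization of $z_m$ is $(g_m-1)\cdots(g_1-1)\in\ZZ[\Gamma]$. Let
$\lambda$ be its image in the convolution ring
$[\Sigma^\infty\XX_+,\Sigma^\infty G_+]$. Stabilization is a homomorphism to an
abelian group, so it sends $z$ to the suspension of
$(\lambda\wedge p)\circ\mathrm{diag}$. Each $g_i-1$ has augmentation zero, and so
factors through the summand $M$ of $\Sigma^\infty G_+$. Thus $\lambda$ factors
through $M^{\wedge m}$, and by Lemma \ref{stable} through an $(r+1)$-connective
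spectrum. Since $W$ is $j$-connective, $(\lambda\wedge p)\circ\mathrm{diag}$
factors through a $(j+r+1)$-connective spectrum. It vanishes on $U$ by Lemma
\ref{skel}.

So the restriction of $z$ to $\Sigma U_+$ lifts to the fibre $\Phi$ of
$\Sigma V\to\Omega^\infty\Sigma^\infty\Sigma V$. By (\ref{freud}), $\Omega\Phi$
is $(2j-1)$-connective, and $2j-1\ge j+r+1$. Lemma \ref{skel} shows that the lift
is null. \hb

It remains to pass from the universal commutator to a ring of finite stable
dimension.

\begin{lm}\label{move}{\bf (Moving Lemma)}
Let $R$ be a $\QQ$-algebra with $\sdim R\le d$, where $d\ge1$. Let $x\in\XX(R)$
and $g\in\SL_n(R)$. There are $\varepsilon\in\E_n(R)^k$ and $f\in R$ such that
$g$ is elementary over $R_f$ and $\varepsilon x$ maps $\Spec R_{1-f}$ into
$U_{d-1}$.
\end{lm}
\pf List the cells of length at least $d$ in order of decreasing length. Let
$Y_i$ be the reduced closed union of the first $i$ of them. Let $J_i(x)\subset R$
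be generated by the values at $x$ of the ideal of $Y_i$. We show by induction on
$i$ that, after replacing $x$ by some $\varepsilon x$, the matrix $g$ is
elementary modulo $J_i(x)$.

This suffices. For the last $i$, the ideal $J=J_i(x)$ maps into the Jacobson
radical of $(1+J)^{-1}R$. By Lemma \ref{srone}, $g$ is elementary over $R_f$ for
some $f\in1+J$, and $J$ generates the unit ideal of $R_{1-f}$.

For $i=0$ there is nothing to prove. Let $C_w$ be the $i$-th cell. Put
$$\ell=\ell(w)\ge d,\qquad h=\Delta_w(x),\qquad J=J_i(x),\qquad L=J+hR .$$
We have $Y_i\cap V_w=C_w$ and $Y_i\setminus V_w=Y_{i-1}$. So $L$ and $J_{i-1}(x)$
have the same radical. By induction and Lemma \ref{nil}, we may multiply $g$ by
an elementary matrix and assume $g\equiv1\pmod L$. Neither $h$ nor $L$ changes
when $x$ is multiplied on the left by an element of $N_w(R)$ congruent to $1$
modulo $h$.\medskip

{\it Claim. If $a\in1+L$ and $aR+bR+J=R$, there are $y\in R$ and
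$\varepsilon\in N_w(R)$ such that $\varepsilon\equiv1\pmod{hb}$ and $a+yhb$ is a
unit modulo $J'=J_i(\varepsilon x)$.}\medskip

Over $R_h$ write $x=(1+\nu)z$, with $1+\nu\in N_w(R_h)$ and $z\in C_w(R_h)$. The
entries $\nu_1,\dots,\nu_\ell$ of $\nu$ generate $JR_h$. Write $\nu_q=c_q/h^e$
with $c_q\in R$. Choose $N\ge1$ such that the entries of $h^{N-1}(1+\nu)^{-1}$
come from $R$, and put $\beta=h^{N+e}b$. Since $a\in1+L$, there is
$\tilde a\in1+hR$ congruent to $a$ modulo $J$.

A maximal ideal containing $\tilde a$ and all $c_q$ does not contain $h$. So it
contains $J$ and $a$, and does not contain $b$. Hence
$(\tilde a,c_1,\dots,c_\ell,\beta)$ is unimodular. As $\ell\ge d$, there is a
unimodular row
$$(\tilde a+y_0\beta,\ c_1+y_1\beta,\ \dots,\ c_\ell+y_\ell\beta).$$
Let $\tau$ have the entries $y_1,\dots,y_\ell$ in the positions of
$\nu_1,\dots,\nu_\ell$. The element
$$(1+\nu+h^Nb\tau)(1+\nu)^{-1}=1+h^Nb\,\tau(1+\nu)^{-1}\in N_w(R_h)$$
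lifts, entry by entry, to $\varepsilon\in N_w(R)$ with
$\varepsilon\equiv1\pmod{hb}$. The ideal $J'R_h$ is generated by the
$c_q+y_q\beta$. Since $\tilde a+y_0\beta\equiv1\pmod h$, no maximal ideal
contains both this element and $J'$. Finally
$$\tilde a+y_0\beta-a\in J+hbR=J'+hbR,$$
which proves the claim.

Let $a_1,\dots,a_n$ be the leading principal minors of $g$. They lie in $1+L$.
Suppose $a_1,\dots,a_{j-1}$ are units modulo $J$. Consider the minors obtained
from $a_j$ by replacing row $j$ by a later row. Together with $a_j$ they generate
the unit ideal modulo $J$. So some linear combination $b_0$ of them is comaximal
with $a_j$ modulo $J$. Apply the claim to $a=a_j$ and $b=a_1\cdots a_{j-1}b_0$,
and replace $x$ by $\varepsilon x$.

Adding later rows to row $j$, with coefficients in $hR$, changes $a_j$ into
$a_j+yhb$. This preserves the earlier minors and the congruence
$g\equiv1\pmod L$. The earlier minors remain units modulo $J'$, because
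$\varepsilon x\equiv x$ modulo each of them. After $n-1$ such steps all leading
principal minors are units modulo $J_i(x)$. By Gaussian elimination $g$ is then
elementary modulo $J_i(x)$. \hb

\noindent{\bf Proof of Theorem \ref{half}.} A commutator in $\Gamma$ factors
through the $2$-connective space $G\wedge G$, so it lies in $F^2$ by Lemma
\ref{skel}. By Proposition \ref{gain}, if $2\le j<j'\le2j-1$, we pass from $F^j$
to $F^{j'}$ with
$$\left\lceil\frac{j'-j-1+c}2\right\rceil\le\frac{j'-j+c}2$$
further commutations. Each such step can double $j-1$, so
$\lceil\log_2(d-1)\rceil$ steps lead from $F^2$ to $F^d$. None of these numbers
depends on $k$. Hence for some
$$k\le2+\frac{d-2}2+\frac c2\lceil\log_2(d-1)\rceil$$
the morphism $\omega(x_1,\dots,x_k)=[x_k,[\dots,[x_2,x_1]\dots]]$ lies in $F^d$.

Let $\phi_1,\dots,\phi_N$ generate the ideal of $\XX\setminus U_{d-1}$. The
subscheme $\sum y_i\phi_i=1$ of $\XX\times\Af^N$ is smooth and affine. It maps to
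$U_{d-1}$, and every map from an affine scheme to $U_{d-1}$ lifts to it. By (M2),
$\omega$ is elementary over its coordinate ring. So $\omega(x)\in\E_n(A)$ for
every $\QQ$-algebra $A$ and every $x\in U_{d-1}(A)$.

Now let $x\in\XX(R)$ and $g\in\SL_n(R)$, and take $\varepsilon$ and $f$ from
Lemma \ref{move}. Then $g$ is elementary over $R_f$, and $\omega(\varepsilon x)$
is elementary over $R_{1-f}$. By Lemma \ref{two} and normality,
$[g,\omega(x)]\in\E_n(R)$. So the class is at most $k$. \hb

\begin{re}\rm
The two deep inputs that we use in characteristic zero are the slices of
$\mathrm{MGL}$ and (M3). For the former in positive characteristic, see the
recent preprint \cite{BH}.
\end{re}

\section{The coefficient $1/2$ cannot be lowered}

Topological examples of non-commutativity go back to \cite{vdK}, and examples of
arbitrarily large class are in \cite[Corollary 7.4]{Bak}. Behind them is the
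failure of homotopy nilpotency for orthogonal groups; see also \cite{Rao}. We
give a version with an explicit count of dimensions.

\begin{tr}\label{lower}
Let $n\ge3$, $r=\lfloor(n-1)/2\rfloor$ and $k\ge0$. There is a smooth affine
$\RR$-algebra $R$ of dimension $2k+2r-1$ such that $\SL_n(R)/\E_n(R)$ has class at
least $k+1$.
\end{tr}

Theorem 3 is the case $k=\lfloor(d+2-n)/2\rfloor$. Below, $K^*$ is complex
topological $K$-theory, and $L$ is the complexified tautological line bundle on
$\RR P^2$. Thus $L-1$ generates $\widetilde K^0(\RR P^2)=\ZZ/2$.

\begin{lm}\label{kun}
For $k\ge1$ the class $\xi_k=(L_1-1)\cdots(L_k-1)\in K^0((\RR P^2)^k)$ has order
two.
\end{lm}
\pf It lies in the direct summand $\widetilde K^0((\RR P^2)^{\wedge k})$. This
group is killed by $2$, because twice the identity of the mod $2$ Moore spectrum
factors through the Hopf map, which acts trivially in complex $K$-theory. So if
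$\xi_k\ne0$, then $\xi_k$ is not divisible by $2$, and
$\xi_k\otimes(L-1)\ne0$. The K\"unneth map is injective \cite{At}, so
$\xi_{k+1}\ne0$. \hb

\noindent{\bf Proof of Theorem \ref{lower}.} View $\RR P^2$ as the real variety
of symmetric idempotent $3\times3$ matrices $p$ of trace $1$. View
$\CC P^{r-1}$ as the real variety of Hermitian idempotent $r\times r$ matrices
$\pi$ of trace $1$. Let $R$ be the coordinate ring of
$$Z=(\RR P^2)^k\times Y,\qquad Y=S^1\times\CC P^{r-1}.$$
It is smooth of dimension $2k+2r-1$. With $z\in S^1$, define polynomial maps
$Z\to\SO(n)$ by
$$g_i=(2p_i-1)\oplus I_{n-3},\qquad
y=1+(z-1)\pi\in\mathrm U(r)\subset\SO(n).$$
An elementary matrix over $R$ gives a null-homotopic map
$Z\to\SL_n(\RR)\simeq\SO(n)$. So it suffices to show that
$[g_k,[\dots,[g_1,y]\dots]]$ is not null-homotopic. For $k=0$ this is clear on
$\pi_1$. Let $k\ge1$.

Lift $y$ to $u_0:Z\to\Spin^c(n)$ by the canonical lift of $\mathrm U(r)$. The map
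$g_i$ has local lifts $\tilde g_i$ to $\Spin(n)$, unique up to sign. Hence
$u_i=[\tilde g_i,u_{i-1}]$ is a well-defined map $Z\to\Spin(n)$, and $u_k$ lifts
our commutator. By the covering homotopy property, it suffices to show that $u_k$
is not null-homotopic.

Let $\Delta$ be the spin representation for $n$ odd, and a half-spin
representation for $n$ even. Its restriction to $\mathrm U(r)$ is
$\Lambda^*\CC^r$. We compute the classes $[\Delta u_i]\in K^{-1}(Z)$. The map
$p\mapsto2p-1$ is the linear inclusion $\RR P^2\subset\RR P^3=\SO(3)$, so the
signs of $\tilde g_i$ define the line bundle $L_i$. Since $\Delta(-1)=-1$, the
maps $\Delta\tilde g_i$ trivialize $L_i\otimes\Delta$. This trivialization
carries $1\otimes\Delta u_{i-1}$ to $\Delta(\tilde g_iu_{i-1}\tilde g_i^{-1})$.
Therefore
$$[\Delta u_i]=(L_i-1)[\Delta u_{i-1}],\qquad[\Delta u_k]=\xi_k\,[\Delta u_0].$$

Let $H$ be the line bundle $\mathrm{im}\,\pi$, put $v=H-1$, and let $\beta$
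generate $K^{-1}(S^1)$. Then $K^*(Y)$ is free and
$K^{-1}(Y)=\beta\,\ZZ[v]/(v^r)$. The map $\Delta u_0$ acts by $z$ on
$H\otimes\Lambda^*H^\perp$ and by $1$ on $\Lambda^*H^\perp$. So
$[\Delta u_0]=\pm\beta H\,[\Lambda^*H^\perp]$. From
$(2+v)[\Lambda^*H^\perp]=2^r$ we get
$$[\Lambda^*H^\perp]=\sum_{i=0}^{r-1}2^{r-1-i}(-v)^i .$$
Since $H$ is a unit, $[\Delta u_0]$ is not divisible by $2$ in $K^{-1}(Y)$. By
Lemma \ref{kun} and the K\"unneth formula, $\xi_k[\Delta u_0]\ne0$. \hb

\end{document}
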